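\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\title[Infinite systems of competing particles]{Existence and uniqueness for infinite systems of competing Brownian particles: sharp criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

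\begin{document}

\begin{abstract}
Consider a one-sided or two-sided infinite sequence of ordered particles on the line satisfying
\[X_j(t)=x_j+g_jt+\sigma_jB_j(t)+p_{j-1}L_{j-1}(t)-(1-p_j)L_j(t),\]
where $L_j$ increases only when $X_j=X_{j+1}$. The $p_j\in(0,1)$ are arbitrary, and $g_j$, $\sigma_j$, $1/\sigma_j$ are bounded. The $p_j$ assign a mass to each particle. We find the necessary and sufficient condition on the initial positions for a solution to exist. We then show that the solution is unique, pathwise or in law, if and only if each infinite end of the system has infinite total mass. For a one-sided system with $p_j\equiv p$, uniqueness therefore holds without any side condition at $p=1/2$, and fails for every initial configuration when $1/2<p<1$. This answers questions of Sarantsev and of Banerjee, Budhiraja, and Rudzis. As an application we prove uniqueness in law for infinite rank-based diffusions with bounded, uniformly elliptic coefficients.
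\end{abstract}

\maketitle

\section{Introduction}\label{sect-intro}

We study infinitely many Brownian particles on the line that keep their order by reflecting off one another. The push at a collision may be shared unequally between the two particles.

Let $\calI$ be $\N=\{0,1,\dots\}$ or $\Z$. For $j\in\calI$ fix $p_j\in(0,1)$, put $q_j=1-p_j$, and fix real numbers $x_j,g_j,\sigma_j$. We assume throughout that $x_j\le x_{j+1}$ and that for some $\kappa\ge1$
\begin{equation}\label{coeff}
|g_j|\le\kappa,\qquad \kappa^{-1}\le\sigma_j\le\kappa,\qquad j\in\calI.
\end{equation}
Let $B=(B_j)_{j\in\calI}$ be independent standard Brownian motions, started at 0, with respect to a filtration $\{\calF_t\}$ satisfying the usual conditions.

\begin{definition}\label{def-sol}
A solution is a family $(X_j,L_j)_{j\in\calI}$ of continuous adapted real-valued processes on $[0,\infty)$ such that, almost surely, for all $j$ and $t$,\\
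(1) $X_j(t)\le X_{j+1}(t)$;\\
(2) $L_j(0)=0$, $L_j$ is non-decreasing, and $\int_0^t(X_{j+1}-X_j)\,dL_j=0$;\\
(3) with the convention that $L_{-1}=0$ if $\calI=\N$,
\begin{equation}\label{main-eq}
X_j(t)=x_j+g_jt+\sigma_jB_j(t)+p_{j-1}L_{j-1}(t)-q_jL_j(t).
\end{equation}
A solution is strong if it is adapted to the augmented filtration of $B$. It is locally finite if, almost surely, $|X_j(t)|\to\infty$ as $|j|\to\infty$ for every $t\ge0$.
\end{definition}

The gaps $X_{j+1}-X_j$ solve a Skorokhod problem in an infinite-dimensional orthant. The reflection matrix is $I-Q$, where $Q_{j+1,j}=p_j$, $Q_{j-1,j}=q_j$, and the other entries of $Q$ are 0. The spectral radius of $Q$ on $\ell^1$ equals 1, so the contraction argument of Harrison and Reiman \cite{HR} does not apply.

Finite systems of this kind were introduced by Karatzas, Pal, and Shkolnikov \cite{KPS}. When $p_j\equiv1/2$, equation \eqref{main-eq} governs the order statistics of rank-based diffusions such as the infinite Atlas model \cite{PP}. For other constant values of $p_j$ it is a Brownian analogue of the asymmetric exclusion process; see \cite{SS,BBR2}. The totally asymmetric systems, $p_j\equiv0$ or $p_j\equiv1$, are the subject of \cite{WFS} and are not considered here.

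Sarantsev \cite{Sa} formulated Definition \ref{def-sol} for $\calI=\N$. He constructed a solution when $p_j\ge1/2$ and $x_n/\sqrt{\log n}\to\infty$, and left uniqueness open. The strongest results so far are those of Banerjee, Budhiraja, and Rudzis \cite[Section 2]{BBR1}, who take $\calI=\N$, $\sigma_j\equiv1$, and $p_j\equiv p$. For $p<1/2$ they prove pathwise uniqueness. They also show in that case that $x_n/\sqrt n\to\infty$ is necessary for existence, and that growth like $n^\chi$ with $\chi>1/2$ is sufficient if $\sum g_j^2<\infty$. For $p\ge1/2$ they require $x_n$ to grow at least like $\sqrt n$, possibly along a subsequence, and they obtain uniqueness only among solutions whose local times satisfy a growth condition. They suggest that further solutions might be produced by a heavy particle at infinity, and leave this as an open problem. Their paper \cite{BBR2} treats $\calI=\Z$, $p<1/2$, again with a growth condition on the local times.

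Our criteria are stated in terms of masses $m_j>0$, defined by
\begin{equation}\label{def-mass}
m_0=1,\qquad m_{j+1}p_j=m_jq_j.
\end{equation}
Set
\[M_j=\sum_i m_i,\qquad \rho_j=\frac{m_j}{M_j},\qquad A_j=\sum_i\rho_i,\]
where both sums are over the integers between $0$ and $j$, inclusive. The upper end of $\calI$ has mass $\sum_{j\ge0}m_j$. If $\calI=\Z$ there is also a lower end, with mass $\sum_{j\le0}m_j$.

Our first theorem determines the admissible initial configurations.

\begin{theorem}\label{T-exist}
A solution exists if and only if
\begin{equation}\label{growth}
|x_j|/\sqrt{A_j}\to\infty\quad\text{along every end of $\calI$ that has infinite mass.}
\end{equation}
In that case there is a strong solution.
\end{theorem}

The next two theorems settle the question of uniqueness.

\begin{theorem}\label{T-uniq}
Suppose \eqref{growth} holds.

\noindent (i) If every end of $\calI$ has infinite mass, then any two solutions driven by $B$ are indistinguishable. The solution is strong, locally finite, and unique in law.

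\noindent (ii) If some end has finite mass, then there are infinitely many strong solutions for which the laws of $X$ are distinct.
\end{theorem}

\begin{theorem}\label{T-locfin}
Whatever the masses, any two locally finite solutions driven by $B$ are indistinguishable. A locally finite solution exists if and only if \eqref{growth} holds and $|x_j|\to\infty$ as $|j|\to\infty$. It is then strong.
\end{theorem}

When $p_j\equiv p$ we have $m_j=((1-p)/p)^j$, and up to symmetry Theorems \ref{T-exist} and \ref{T-uniq} give the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cllll}
Case & $\calI$ & $p$ & a solution exists exactly when & unique\\ \hline
(1) & $\N$ & $p<1/2$ & $x_n/\sqrt n\to\infty$ & yes\\
(2) & $\N$ & $p=1/2$ & $x_n/\sqrt{\log n}\to\infty$ & yes\\
(3) & $\N$ & $p>1/2$ & (no condition) & never\\
(4) & $\Z$ & $p=1/2$ & $|x_n|/\sqrt{\log|n|}\to\infty$ as $|n|\to\infty$ & yes\\
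(5) & $\Z$ & $p<1/2$ & $x_n/\sqrt n\to\infty$ as $n\to+\infty$ & never
\end{tabular}
\end{center}
For $\sigma_j\equiv1$, the uniqueness and the necessity in Case (1) are the results of \cite{BBR1} quoted above. The extra solutions in Cases (3) and (5) follow the suggestion made there: we let a ceiling come down from infinity.\footnote{The growth hypothesis in the existence theorem of \cite[Section 2.1]{BBR2} is printed as a condition on $x_{-n}$. Proposition \ref{P-apriori} shows that in Case (5) growth of $x_n$ as $n\to+\infty$ is needed.}

Our last result concerns particles that keep their names and exchange ranks. Let $\calI=\N$, let $\wh B_i$ be independent Brownian motions, and consider
\begin{equation}\label{named}
dY_i(t)=g_{r_i(t)}\,dt+\sigma_{r_i(t)}\,d\wh B_i(t),\qquad Y_i(0)=x_i,\qquad i\in\N.
\end{equation}
Here $i\mapsto r_i(t)$ is required to be a bijection of $\N$ that ranks the $Y_i(t)$ from the bottom up, with ties broken by name. Weak existence for $x_n/\sqrt{\log n}\to\infty$ is proved in \cite[Theorem 3.3]{Sa}, where uniqueness is left open. Uniqueness in law is known if the coefficients are constant from some rank on, or if $\sigma_j\equiv1$ and $\sum g_j^2<\infty$; see \cite{PP,Sh,IKS} and \cite[Theorems 3.1, 3.2]{Sa}.

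\begin{theorem}\label{T-named}
If \eqref{coeff} holds and $x_n/\sqrt{\log n}\to\infty$, then all weak solutions $Y$ of \eqref{named} have the same law.
\end{theorem}

The method has features in common with the treatment by Bass and Burdzy \cite{BB} of finite-dimensional Skorokhod problems with spectral radius 1. They replace contraction by non-expansiveness in a norm built from a positive left eigenvector, split the indices into classes that can be handled in turn, and construct a solution adapted to the noise. In our setting, if $\calI=\N$, then \eqref{def-mass} says that $y=(M_j)$ satisfies $y^TQ=y^T$. Collisions are non-expansive in the norm weighted by the increments $m_j$ of this eigenvector. We split the indices at the places where the eigenvector jumps. Convergence in \cite{BB} comes from compactness and a theorem of Ishikawa; here it comes from a quantitative estimate, Proposition \ref{P-main}. Unlike \cite{BBR1,BBR2}, we do not need chains of collisions to be finite.

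That estimate is proved in Section \ref{sect-finite}, and uniqueness of locally finite solutions in Section \ref{sect-uniq}. Theorems \ref{T-exist}--\ref{T-locfin} are proved in Section \ref{sect-exist}, and Theorem \ref{T-named} in Section \ref{sect-named}.

\begin{remark}\label{R-sym}
If $\calI=\Z$, then $(-X_{-j},L_{-j-1})$ is a solution of a system of the same type, with $p_j$ replaced by $q_{-j-1}$ and $m_j$ by $m_{-j}$. Statements about the upper end therefore carry over to the lower end.
\end{remark}

\section{The finite case}\label{sect-finite}

An interval $[a,b]$ of indices means $\{a,\dots,b\}$. For $W\subset\calI$ let $\rho(W)=\sum_{j\in W}\rho_j$. For $x\in[-\infty,\infty]$ and $n>0$ let $[x]_n=(x\wedge n)\vee(-n)$. We set $\tanh(\pm\infty)=\pm1$. If $\calI=\N$ we set $X_{-1}=-\infty$.

Three standard facts will be used.

\noindent (1) The Harrison--Reiman theorem \cite{HR}: Let $Q$ be a finite non-negative matrix with zero diagonal and spectral radius less than 1. The Skorokhod problem in the orthant with reflection matrix $I-Q$ has exactly one solution for each continuous driving function starting in the orthant. The solution is a continuous and non-anticipating function of the driving function.

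\noindent (2) The Abel--Dini theorem: $A_j\to\infty$ along an end if and only if that end has infinite mass. Indeed $\rho_j\le m_j$, while $\sum_{j=n+1}^{n'}\rho_j\ge1-M_n/M_{n'}$ for $0\le n<n'$.

\noindent (3) For real $u$ we have $1-\tanh u\le2e^{-2u}$ and $\tanh'u\ge e^{-2|u|}$. Hence for $\lambda\ge1$ and $x,x'\in[-\infty,\infty]$,
\begin{equation}\label{tanh-inv}
|[x]_n-[x']_n|\le e^{2\lambda n}|\tanh(\lambda x)-\tanh(\lambda x')|.
\end{equation}

We will compare two systems after applying a bounded increasing function to the positions. The next definition lists the properties of the resulting differences.

\begin{definition}\label{def-diss}
Let $W=[a,b]\subset\calI$ be a finite interval containing 0, and let $\Lambda>0$, $\delta\ge0$, $\eps_j\ge0$ be constants. A family of bounded continuous adapted processes $D_{a-1},\dots,D_{b+1}$ is dissipative if $|D_{a-1}|\le\delta$, $|D_{b+1}|\le\delta$, and for $j\in W$
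\[dD_j=\alpha_j\,dB_j+\beta_j\,dt+m_j^{-1}(dF_{j-1}-dF_j)-dG_j,\qquad |D_j(0)|\le\eps_j,\]
where\\
(1) $\alpha_j,\beta_j$ are progressive, $|\alpha_j|\le\Lambda(|D_j|+\eps_j)$, and $|\beta_j|\le\Lambda^2(|D_j|+\eps_j)$;\\
(2) $F_{a-1},\dots,F_b$ and $G_a,\dots,G_b$ are continuous, adapted, and locally of finite variation, and the measures $(D_j-D_{j+1})\,dF_j$ and $D_j\,dG_j$ are non-negative.\\
We write $\eps^2=\sum_{j\in W}\rho_j\eps_j^2$.
\end{definition}

We begin with an estimate over a short time, using a truncation of Stampacchia type.

\begin{lemma}\label{L-step}
There is an absolute constant $c_0>0$ with the following property. Let $D$ be dissipative and $0\in J=[u,v]\subset W$. Put $\mu=\sum_{j\in J}m_j$, $H=\mu^{-1}\sum_{j\in J}m_jD_j^2$, and $\Delta=c_0/\Lambda^2$. Then for $s\ge0$
\[\E\sup_{[s,s+\Delta]}H\le4\,\E H(s)+4\,\E\sup_{[s,s+\Delta]}(D_{u-1}^2\vee D_{v+1}^2)+\eps^2.\]
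\end{lemma}

\begin{proof}
For $t\in[s,s+\Delta]$ let
\[z(t)=\sup_{[s,t]}(|D_{u-1}|\vee|D_{v+1}|),\qquad \zeta_j=(D_j-z)^+-(-D_j-z)^+,\]
and let $V=\mu^{-1}\sum_{j\in J}m_j\zeta_j^2$. Then $V\le H\le2V+2z^2$. It\^o's formula for $x\mapsto(x^+)^2$, applied to $\pm D_j-z$, gives
\[d(\zeta_j^2)=2\zeta_j\,dD_j-2|\zeta_j|\,dz+1_{\{|D_j|>z\}}\alpha_j^2\,dt.\]
We have $dz\ge0$. At each time, $\zeta_j$ is obtained from $D_j$ by an odd non-decreasing 1-Lipschitz function that does not depend on $j$. Hence $\zeta_j\,dG_j\ge0$, and since $\zeta_{u-1}=\zeta_{v+1}=0$,
\[\sum_{j=u}^v\zeta_j(dF_{j-1}-dF_j)=-\sum_{j=u-1}^v(\zeta_j-\zeta_{j+1})\,dF_j\le0.\]
This inequality is the non-expansiveness of the collisions.

Since $\mu\ge M_j$ for $j\in J$, we have $\mu^{-1}\sum_{j\in J}m_j\eps_j^2\le\eps^2$. Also
\[2|\zeta_j\beta_j|+\alpha_j^2\le6\Lambda^2(D_j^2+\eps_j^2),\qquad |\zeta_j\alpha_j|\le2\Lambda(D_j^2+\eps_j^2).\]
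With $H^*=\sup_{[s,s+\Delta]}H$ it follows that
\[V(t)\le H(s)+N(t)+6c_0(H^*+\eps^2),\]
where $N(t)=2\mu^{-1}\sum_{j\in J}m_j\int_s^t\zeta_j\alpha_j\,dB_j$ satisfies $\langle N\rangle^{1/2}_{s+\Delta}\le4\sqrt{c_0}\,(H^*+\eps^2)$. By the Burkholder--Davis--Gundy inequality, if $c_0$ is small enough then
\[\E H^*\le2\,\E H(s)+2\,\E z(s+\Delta)^2+\tfrac12(\E H^*+\eps^2).\]
As $H^*$ is bounded, the lemma follows.
\end{proof}

In the next estimate the constant is exponential in $\rho(W)$, however many indices $W$ contains and however large the masses are.

\begin{proposition}\label{P-main}
There is $C_1\ge1$, depending only on $(p_j)$, such that for every dissipative family and every $T>0$,
\[\E\sup_{t\le T}\sum_{j\in W}\rho_jD_j(t)^2\le\exp\big(C_1(\Lambda^2T+\rho(W))\big)\,(\delta^2+\eps^2).\]
\end{proposition}

\begin{proof}
Let $\theta$ be the minimum of $1/2$, $\rho_1$, and, if $\calI=\Z$, $\rho_{-1}$. Call $j$ heavy if $\rho_j\ge\theta$ and light otherwise. The index 0 and its neighbors in $\calI$ are heavy. Partition $W$ into classes, each consisting of a heavy index and the run of light indices of $W$ that follows it in the direction away from 0. Number the classes $E_0=\{0\},E_1,\dots,E_d$ so that $\ol M_i=\max_{j\in E_i}M_j$ is non-decreasing in $i$, and let $j_i$ be the heavy index in $E_i$. Note that $d+1\le\rho(W)/\theta$.

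Since $M_j$ increases strictly as $j$ moves away from 0, the set $J_i=E_0\cup\dots\cup E_i$ is an interval. Let $\mu_i$ and $H_i$ be as in Lemma \ref{L-step} for $J=J_i$. On moving outward onto a light index $j$, the value of $M$ is multiplied by $(1-\rho_j)^{-1}\le e^{2\rho_j}$. Therefore
\[\mu_i\le2\ol M_i\le2e^{2\rho(E_i)}M_{j_i}.\]
Put $\eta_i=2\theta^{-1}e^{2\rho(E_i)}$. Since $M_j\ge M_{j_i}$ on $E_i$ and $\rho_{j_i}\ge\theta$, we obtain
\begin{equation}\label{class-bd}
\sum_{j\in E_i}\rho_jD_j^2\le\theta\eta_iH_i,\qquad D_{j_i}^2\le\eta_iH_i.
\end{equation}

Let $e_{i,0}=\E H_i(0)\le\eps^2$, and for $n\ge1$ let $e_{i,n}=\E\sup_{[(n-1)\Delta,n\Delta]}H_i$. Each of the two neighbors of $J_i$ either lies outside $W$ or equals $j_l$ for some $l>i$. By Lemma \ref{L-step} and \eqref{class-bd},
\begin{equation}\label{recursion}
e_{i,n}\le4e_{i,n-1}+8\max\Big(\delta^2,\ \max_{l>i}\eta_le_{l,n}\Big)+\eps^2.
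\end{equation}
Let $P_i=18\prod_{l>i}(18\eta_l)$, so that $1\le P_i/18$ and $\eta_lP_l\le P_i/18$ for $l>i$. We claim that
\[e_{i,n}\le8^nP_i(\delta^2+\eps^2).\]
This holds for $n=0$. Use induction on $n$ and, for fixed $n$, downward induction on $i$. The three terms on the right of \eqref{recursion} are at most $1/2$, $8/18$, and $1/18$ times the claimed bound, which proves the claim.

Now sum the first inequality in \eqref{class-bd} over $i$ and over the first $\lceil T/\Delta\rceil$ time intervals. The expectation in the proposition is at most
\[(d+1)\,8^{2+T/\Delta}\prod_{i=0}^d(18\eta_i)\,(\delta^2+\eps^2).\]
The product equals $(36/\theta)^{d+1}e^{2\rho(W)}$. Since $d+1\le\rho(W)/\theta$ and $\rho(W)\ge1$, the result follows.
\end{proof}

Next we define finite systems below a ceiling. Fix $c\in(-\infty,\infty]$ and let
\[h(t)=c+1/t\quad(t>0),\qquad h(0)=\infty.\]
The choice $c=\infty$ means that there is no ceiling. Let $W=[a,b]\subset\calI$ be finite. The system $X^W$ consists of ordered particles $X_a\le\dots\le X_b\le h$ satisfying Definition \ref{def-sol} with $L_j=0$ unless $a\le j<b$. The one change is an extra term $-L^*$ in the equation for $X_b$, where $L^*$ is continuous, non-decreasing, starts at 0, and increases only when $X_b=h$.

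To construct $X^W$, apply fact (1) to the gaps until the first time that $X_b=h$, which is strictly positive. From then on apply it with $h-X_b$ as an additional gap, taking $q_b=1$ in the matrix. In both stages $Q^T$ is the transition matrix of a finite chain that can step down from every state and is killed when it steps down from $a$. So the spectral radius is less than 1. Thus $X^W$ is a fixed non-anticipating function of $B$.

We extend the system by setting $X^W_j=-\infty$ for $j<a$ and $X^W_j=h$ for $j>b$. This also defines $X^W$ when $b=a-1$.

\begin{lemma}\label{L-transform}
Let $\Psi(x)=\tanh(\lambda(x-x^*))$ with $\lambda\ge1$ and $x^*\in\R$. Let $\Lambda=2\kappa\lambda$ and $0\in W=[a,b]\subset\calI$.

\noindent (i) Let $X,X'$ be solutions driven by $B$, let $\tau$ be a stopping time, and let $D_j(t)=\Psi(X_j(t\wedge\tau))-\Psi(X_j'(t\wedge\tau))$. If $|D_{a-1}|,|D_{b+1}|\le\delta$, then $D$ is dissipative with all $\eps_j=0$.

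\noindent (ii) Let $W'=[a',b']$ with $a\le a'\le b'+1\le b+1$. Then $D_j=\Psi(X_j^W)-\Psi(X_j^{W'})$ is dissipative with $\delta=0$ and
\[\eps_j=\begin{cases}1+\Psi(x_j),&a\le j<a',\\ 0,&a'\le j\le b',\\ 1-\Psi(x_j\wedge c),&b'<j\le b.\end{cases}\]
\end{lemma}

\begin{proof}
Let
\[\phi_j(u)=\lambda\sigma_j(1-u^2),\qquad \psi_j(u)=(\lambda g_j-\lambda^2\sigma_j^2u)(1-u^2).\]
These functions vanish at $\pm1$. On $[-1,1]$ their Lipschitz constants are at most $\Lambda$ and $\Lambda^2$, respectively. Let $U_j=\Psi(X_j^W)$. It\^o's formula, \eqref{def-mass}, and the fact that $X_{j-1}=X_j$ on the support of $dL_{j-1}$ give
\begin{equation}\label{U-eq}
dU_j=1_W(j)\big(\phi_j(U_j)\,dB_j+\psi_j(U_j)\,dt\big)+m_j^{-1}(d\ell_{j-1}-d\ell_j)-d\gamma_j.
\end{equation}
Here $\ell_j=m_jq_j\int_0^\cdot\Psi'(X_j)\,dL_j$, which is read as 0 when $L_j=0$. Also $\gamma_j=0$ for $j<b$, $\gamma_b=\int_0^\cdot\Psi'(X_b)\,dL^*$, and $\gamma_j=1-\Psi(h)$ for $j>b$. All of these are continuous and non-decreasing. The process $\ell_j$ increases only when $U_j=U_{j+1}$, and $\gamma_j$ only when $U_j=\Psi(h)$. A solution of the infinite system satisfies \eqref{U-eq} with $1_W$ replaced by 1 and $\gamma_j=0$.

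Use primes for the second system, and take $F_j=\ell_j-\ell_j'$ and $G_j=\gamma_j-\gamma_j'$. When $\ell_j$ increases, $D_j-D_{j+1}=U'_{j+1}-U_j'\ge0$. When $\gamma_j$ increases, $D_j=\Psi(h)-U_j'\ge0$. The opposite inequalities hold when $\ell_j'$ or $\gamma_j'$ increases. This gives Definition \ref{def-diss}(2).

If particle $j$ is present in both systems, then $D_j(0)=0$, and the Lipschitz bounds give Definition \ref{def-diss}(1) with $\eps_j=0$. Stopping all terms at $\tau$ proves (i). In (ii), if $a\le j<a'$, then $D_j=1+U_j$, and we use $\phi_j(-1)=\psi_j(-1)=0$. If $b'<j\le b$, then $|D_j(0)|=1-\Psi(x_j)$ and $1-U_j\le|D_j|+1-\Psi(c)$, and we use $\phi_j(1)=\psi_j(1)=0$.
\end{proof}

For constant $p_j$, the cancellation of local times in sums weighted by $m_j$ underlies the duality in \cite{SS} and the Hopf--Cole transform in \cite{BBR2}.

Proposition \ref{P-main} will always be applied with $\lambda=\sqrt k$ and $\rho(W)\le3k$, where $k$ is a large integer. With $C_T=C_1(4\kappa^2T+3)$ it then reads
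\begin{equation}\label{key}
\E\sup_{t\le T}\sum_{j\in W}\rho_jD_j(t)^2\le e^{C_Tk}(\delta^2+\eps^2).
\end{equation}

\section{Pathwise uniqueness}\label{sect-uniq}

To use \eqref{key} we must know that the particles just outside $W$ are far from the origin. At an end of infinite mass this holds for every solution, because a large mass of particles near the origin would drive $X_0$ far down. The analogous fact for the heat equation is behind Widder's uniqueness theorem \cite{Wi}. For constant $p<1/2$, the observation that existence forces growth is due to \cite{BBR1}, where it is derived from last-passage percolation.

\begin{proposition}\label{P-apriori}
Suppose the upper end has infinite mass. For any solution and any $T>0$,
\[A_n^{-1/2}\min_{t\le T}X_n(t)\to\infty\quad\text{in probability as }n\to\infty.\]
\end{proposition}

\begin{proof}
We first reduce the masses so that none exceeds the sum of its predecessors. Let $w_0=1$, $\ol w_j=w_0+\dots+w_j$, and
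\[w_j=\min\big(w_{j-1}m_j/m_{j-1},\ \ol w_{j-1}\big),\qquad j\ge1.\]
Given $j$, let $i$ be the largest index in $[1,j]$ with $w_i=\ol w_{i-1}$, or $i=0$ if there is none. Then $w_l/m_l$ is constant for $i\le l\le j$, so
\[\ol w_j\le2(w_i+\dots+w_j)\le2w_jM_j/m_j.\]
Consequently
\begin{equation}\label{logw}
\log\ol w_n\ge\sum_{j=1}^n w_j/\ol w_j\ge(A_n-1)/2.
\end{equation}

For $\lambda>0$ define
\[S=-\frac1\lambda\log\sum_{j=0}^nw_je^{-\lambda X_j},\qquad \pi_j=w_je^{\lambda(S-X_j)}.\]
The $\pi_j$ sum to 1. Since the particles are ordered and $w_j\le\ol w_{j-1}$, we have $\pi_j\le1/2$ for $j\ge1$, and
\begin{equation}\label{S-bd}
X_0\le S+\lambda^{-1}\log\ol w_n\le X_n.
\end{equation}
By It\^o's formula,
\[dS=\sum_{j=0}^n\pi_j\,dX_j-\frac\lambda2\sum_{j=0}^n\sigma_j^2\pi_j(1-\pi_j)\,dt.\]
For $0\le j<n$ the coefficient of $dL_j$ is $p_j\pi_{j+1}-q_j\pi_j$. It is non-positive when $X_j=X_{j+1}$, because $w_{j+1}/w_j\le q_j/p_j$. The coefficient of $dL_n$ is negative, and that of $dL_{-1}$ is at most 1. When $\pi_0\le1/2$ we have $\sum\pi_j(1-\pi_j)\ge1/2$.

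Fix $K>0$ and take $\lambda=\sqrt{A_n}/(4K)$ and $u=16\kappa^2K^2$. For $s\le T$ and $s\le t\le s+u$ we obtain
\begin{equation}\label{S-down}
S(t)+\lambda^{-1}\log\ol w_n\le X_n(s)+\xi_n-\frac{\lambda}{4\kappa^2}\int_s^t1_{\{\pi_0(r)\le1/2\}}\,dr,
\end{equation}
where
\[\xi_n=2\sup_{t\le T+u}\Big|\sum_{j=0}^n\int_0^t\pi_j\sigma_j\,dB_j\Big|+\kappa u+L_{-1}(T+u).\]
The martingale here has quadratic variation at most $\kappa^2t$, so the sequence $(\xi_n)$ is tight.

If $\pi_0\le1/2$ throughout $[s,s+u]$, then \eqref{S-bd} and \eqref{S-down} give
\[X_0(s+u)\le X_n(s)+\xi_n-K\sqrt{A_n}.\]
Otherwise $\pi_0(t)>1/2$ for some $t\in[s,s+u]$, that is, $X_0(t)<S(t)+\lambda^{-1}\log2$. If $A_n\ge5$, then $\log\ol w_n-\log2\ge A_n/4$ by \eqref{logw}, and \eqref{S-down} gives the same upper bound for $X_0(t)$. These inequalities hold pathwise for all $s\le T$. Hence for large $n$
\[\min_{s\le T}X_n(s)\ge K\sqrt{A_n}-\xi_n+\min_{t\le T+u}X_0(t).\]
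Since $A_n\to\infty$ and $K$ is arbitrary, the proposition follows.
\end{proof}

\begin{proposition}\label{P-uniq}
Any two locally finite solutions $(X,L)$ and $(X',L')$ driven by $B$ are indistinguishable.
\end{proposition}

\begin{proof}
Fix $T$. We claim that there are integers $b_k\to\infty$ such that $A_{b_k}\le k$ for large $k$ and
\begin{equation}\label{far}
\P\Big(\min_{t\le T}\big(X_{b_k+1}(t)\wedge X'_{b_k+1}(t)\big)\le C_T\sqrt k\Big)\to0.
\end{equation}
If the upper end has infinite mass, let $b_k$ be the largest $j\ge0$ with $A_j\le k$, and use Proposition \ref{P-apriori}. If it has finite mass, then $(A_j)_{j\ge0}$ is bounded. By local finiteness and Dini's theorem, $\min_{t\le T}X_j(t)\to\infty$ a.s., and likewise for $X'$. So any sufficiently fast sequence $b_k$ will do. Choose $a_k\to-\infty$ in the same way if $\calI=\Z$, and let $a_k=0$ if $\calI=\N$.

Let $\tau_k$ be the first time that $X_{b_k+1}\wedge X'_{b_k+1}\le C_T\sqrt k$ or $X_{a_k-1}\vee X'_{a_k-1}\ge-C_T\sqrt k$. Then $\P(\tau_k\le T)\to0$. Apply Lemma \ref{L-transform}(i) with $W=[a_k,b_k]$, $\tau=\tau_k$, $\lambda=\sqrt k$, and $x^*=0$. By fact (3) we may take $\delta=2e^{-2C_Tk}$; note that $D=0$ if $\tau_k=0$. For fixed $j$ and large $k$, \eqref{key} and \eqref{tanh-inv} give
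\[\E\sup_{t\le T\wedge\tau_k}\big|[X_j(t)]_n-[X'_j(t)]_n\big|^2\le4\rho_j^{-1}e^{4n\sqrt k-3C_Tk}.\]
Let $k\to\infty$ and then $n\to\infty$. Since $T$ is arbitrary, $X=X'$.

By \eqref{main-eq} and \eqref{def-mass}, the process $m_jq_j(L_j-L_j')$ does not depend on $j$. If $\calI=\N$ it vanishes, by the equation for $X_0$. If $\calI=\Z$, then at each time some gap is positive, so the process is constant near that time. Hence it vanishes in this case too.
\end{proof}

\section{Existence and non-uniqueness}\label{sect-exist}

The same construction gives both the locally finite solution and the additional ones.

\begin{proposition}\label{P-exist}
Suppose \eqref{growth} holds. Let $c=\infty$ or, if the upper end has finite mass, let $c\in(-\infty,\infty]$ be arbitrary. There are deterministic finite intervals $W_k\uparrow\calI$ such that a.s.\ each $X_j^{W_k}$ converges locally uniformly to a real-valued process $X_j$. There is $L$ such that $(X,L)$ is a strong solution, and $X_j(t)\le c+1/t$ for all $j$ and all $t>0$.
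\end{proposition}

\begin{proof}
If the upper end has infinite mass, let $b_k$ be the largest $j\ge0$ with $A_j\le k$. Otherwise let $b_k\ge0$ be strictly increasing with $\sum_{j>b_k}m_j\le e^{-k^2}$. Define $a_k$ similarly, with $a_k=0$ if $\calI=\N$. Let $W_k=[a_k,b_k]$, and let $X^k=X^{W_k}$, with local times $L^k$. For large $k$ we have $\rho(W_{k+1})\le3k$. Fix $T>0$.

\emph{Step 1.} Fix $i\in\calI$. We show that almost surely
\begin{equation}\label{crude}
\sup_{t\le T}|X_i^k(t)|\le C_T\sqrt k\quad\text{for all large }k.
\end{equation}
Apply Lemma \ref{L-transform}(ii) with $W=W_k$, $W'=[a_k,i-1]$, $\lambda=\sqrt k$, and $x^*=-C_T\sqrt k$. For large $k$, every $\eps_j$ is at most $1-\Psi(x_i\wedge c)\le e^{-C_Tk}$. If $X_i^k(t)\le x^*$, then $|D_i(t)|\ge\Psi(c)\ge1/2$. By \eqref{key}, the probability that this happens for some $t\le T$ is at most $12k\rho_i^{-1}e^{-C_Tk}$.

For the upper bound take $W'=[i+1,b_k]$ and $x^*=C_T\sqrt k$. Then $\eps_j\le1+\Psi(x_i)\le e^{-C_Tk}$ for large $k$, and $X_i^k(t)\ge x^*$ implies $D_i(t)\ge1$. The same bound on the probability follows, and the Borel--Cantelli lemma gives \eqref{crude}.

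\emph{Step 2.} We show that the positions converge. Write $\norm{u}^2=\sum_{j\in\calI}\rho_ju_j^2$. Apply Lemma \ref{L-transform}(ii) with $W=W_{k+1}$, $W'=W_k$, $\lambda=\sqrt k$, and $x^*=0$. Note that $D_j=0$ for $j\notin W_{k+1}$.

Let $K\ge C_T$. If the upper end has infinite mass, then $c=\infty$ and $A_{b_k+1}>k$. So for large $k$, \eqref{growth} gives $x_j\ge2K\sqrt k$, and hence $\eps_j\le2e^{-4Kk}$, for $j>b_k$. If the upper end has finite mass, its contribution to $\eps^2$ is at most $4e^{-k^2}$, since $\eps_j\le2$ and $\rho_j\le m_j$. The lower end is treated in the same way. By \eqref{key} and \eqref{tanh-inv}, for large $k$,
\[\E\sup_{t\le T}\big\Vert[X^{k+1}(t)]_{K\sqrt k}-[X^k(t)]_{K\sqrt k}\big\Vert^2\le e^{(4K+C_T)k}\big(12ke^{-8Kk}+8e^{-k^2}\big),\]
where the truncation acts on each coordinate. The right side decays exponentially. Therefore
\begin{equation}\label{summable}
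\sum_k\sup_{t\le T}\big\Vert[X^{k+1}(t)]_{K\sqrt k}-[X^k(t)]_{K\sqrt k}\big\Vert<\infty\qquad\text{a.s.}
\end{equation}
Take $K=2C_T$. By \eqref{crude} the truncation eventually has no effect on a given coordinate. So each $X_j^k$ converges uniformly on $[0,T]$ to a finite continuous limit $X_j$. The limits are ordered, lie below $h$, and are adapted to the filtration of $B$.

\emph{Step 3.} We show that each $L_j^k$ converges locally uniformly a.s., at least along a deterministic subsequence.

Suppose first that $\calI=\N$ or that the lower end has finite mass. Take $\Psi=\tanh$ in \eqref{U-eq}, multiply by the masses, and sum. For $a_k\le j<b_k$,
\[\ell_j^k(t)=\sum_{i=a_k}^jm_i\Big(U_i^k(0)-U_i^k(t)+\int_0^t\phi_i(U_i^k)\,dB_i+\int_0^t\psi_i(U_i^k)\,ds\Big).\]
In the norm $(\E\sup_{t\le T}|\cdot|^2)^{1/2}$, each expression in parentheses converges as $k\to\infty$ and is bounded uniformly in $i$ and $k$. Since $\sum_{i\le j}m_i<\infty$, the process $\ell_j^k$ converges in that norm. Along a diagonal subsequence the convergence is a.s.\ locally uniform for all $j$. The same is then true of
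\[L_j^k=(m_jq_j)^{-1}\int_0^\cdot\cosh^2(X_j^k)\,d\ell_j^k,\]
because the integrands converge locally uniformly and the integrators are non-decreasing.

Now suppose that $\calI=\Z$ and the lower end has infinite mass. Truncation is 1-Lipschitz, so \eqref{summable} also holds with a fixed integer $n$ in place of $K\sqrt k$. By Fatou's lemma, a.s.\ $\norm{[X(t)]_n-[X^1(t)]_n}<\infty$ for all $t\le T$. But $[X^1_j]_n=-n$ for $j<a_1$, and $\sum_{j<0}\rho_j=\infty$. Hence $\inf_jX_j(t)\le-n$ for every $n$. In particular, at each time some gap of $X$ is positive.

Thus $[0,T]$ can be divided into finitely many closed intervals, on each of which one gap $X_{i+1}-X_i$ stays positive. On such an interval $L_i^k$ is constant for large $k$. The identity
\[m_jq_jL_j^k(t)-m_{j-1}q_{j-1}L_{j-1}^k(t)=m_j\big(x_j+g_jt+\sigma_jB_j(t)-X_j^k(t)\big),\]
valid for $a_k\le j<b_k$, then shows that the increments of every $L_j^k$ on that interval converge uniformly. Adding over the intervals completes Step 3.

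Let $L_j$ be the limit of $L_j^k$. Equation \eqref{main-eq} passes to the limit, and so does the identity $\int_0^t(X_{j+1}^k-X_j^k)\,dL_j^k=0$. Hence $(X,L)$ is a strong solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-exist}]
Since $x_n\ge\min_{t\le T}X_n(t)$, necessity follows from Proposition \ref{P-apriori} and Remark \ref{R-sym}. Sufficiency is Proposition \ref{P-exist} with $c=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-uniq}]
(i) The sequence $\min_{t\le T}X_n(t)$ is non-decreasing in $n$, so by Proposition \ref{P-apriori} it tends to infinity a.s. Together with Remark \ref{R-sym}, this shows that every solution is locally finite. Proposition \ref{P-uniq} gives pathwise uniqueness. Every solution therefore equals the one constructed in Proposition \ref{P-exist}. That solution is a fixed non-anticipating function of $B$, so its law is determined.

(ii) By Remark \ref{R-sym} we may assume that the upper end has finite mass. For each $c=-1,-2,\dots$, Proposition \ref{P-exist} gives a strong solution with $-\infty<X_0(1)\le c+1$ a.s. A given law can have this property for only finitely many of these $c$. So infinitely many laws occur.
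\end{proof}

\begin{proof}[Proof of Theorem \ref{T-locfin}]
Uniqueness is Proposition \ref{P-uniq}. The conditions on $x$ are necessary by Theorem \ref{T-exist} and the definition of local finiteness. Assume they hold, and let $X$ be the solution from Proposition \ref{P-exist} with $c=\infty$. Ends of infinite mass are handled as in the last proof. The construction with $c=\infty$ treats the two ends alike, so it remains to consider an upper end of finite mass.

Fix $n\ge0$ and let
\[\ol m=\sum_{j\ge n}m_j,\qquad \Phi^k=\sum_{j=n}^{b_k}m_je^{-X_j^k}.\]
In It\^o's formula for $\Phi^k$ the local time terms cancel, except for a non-positive term involving $L^k_{n-1}$. Hence $e^{-2\kappa^2t}\Phi^k(t)$ is a non-negative supermartingale, with initial value at most $\ol me^{-x_n}$.

Suppose $\sup_jX_j(t)\le K$ for some $t\le T$. By Fatou's lemma, $\sup_{t\le T}\Phi^k(t)>\ol me^{-K}/2$ for all large $k$. By the maximal inequality, this has probability at most $2e^{2\kappa^2T+K-x_n}$. Letting $n\to\infty$ shows that the probability is 0. As $K$ and $T$ are arbitrary, $X$ is locally finite.
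\end{proof}

\section{The case of named particles}\label{sect-named}

In this section $\calI=\N$, $p_j\equiv1/2$, and $x_n/\sqrt{\log n}\to\infty$. For non-decreasing $x$, the last condition is equivalent to the one used in \cite{Sa}, namely that $x_n\to\infty$ and $\sum e^{-\alpha x_n^2}<\infty$ for all $\alpha>0$. Let $Y$ be a weak solution of \eqref{named}. We use two known results.

\noindent (1) (\cite[Lemmas 3.4--3.6]{Sa}) Almost surely, for all $K$ and $T$, only finitely many $i$ satisfy $\min_{t\le T}Y_i(t)\le K$. At a fixed time $t>0$ there are a.s.\ no ties. The order statistics $X_j$ of $Y$ form a solution in the sense of Definition \ref{def-sol}, driven by the independent Brownian motions
\begin{equation}\label{rankBM}
B_j(t)=\sum_i\int_0^t1_{\{r_i(s)=j\}}\,d\wh B_i(s).
\end{equation}

\noindent (2) The Bass--Pardoux theorem \cite{BP}: Divide $\R^d$ into finitely many polyhedra. Suppose the diffusion matrix is constant and positive definite on each of them and the drift is bounded and measurable. Then the martingale problem has exactly one solution from each starting point. In particular this applies to the version of \eqref{named} with finitely many particles.

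By Theorem \ref{T-uniq}(i), $X$ is a non-anticipating function of $B$, and this function is the same for all weak solutions. It remains to identify the conditional law of the names given $B$.

\begin{lemma}\label{L-perm}
Fix $0\le s<t$ and $n\ge0$, and let $\Gamma=\{X_n<X_{n+1}\text{ on }[s,t]\}$. For $j\le n$ let $\Pi(j)$ be the rank at time $t$ of the particle that has rank $j$ at time $s$. There is a probability kernel $\nu$, the same for all weak solutions, such that on $\Gamma$ the conditional law of $\Pi$ given $\calF_s\vee\sigma(B)$ is $\nu(X(s),B)$.
\end{lemma}

\begin{proof}
Let $\tau=t\wedge\inf\{u\ge s:X_n(u)=X_{n+1}(u)\}$. For $j\le n$ and $u\in[s,\tau]$, let $\wt Y_j(u)$ be the position of the particle that has rank $j$ at time $s$. On $[s,\tau]$ the process $\wt Y$ solves the equation for $n+1$ particles. The rule for ties does not matter, since ties occupy zero time. Enlarge the probability space and continue $\wt Y$ after $\tau$ as a solution of that equation, conditionally independent of $\calF_\infty$ given $(\tau,\wt Y(\tau))$.

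For $j>n$ let $\wt B_j=B_j$. For $j\le n$ let $\wt B_j=B_j$ on $[0,s]$, and after time $s$ let
\[\sigma_j\,d\wt B_j=\sum_{i=0}^n1_{\{\wt Y_i\text{ has rank }j\text{ in }\wt Y\}}\,d\wt Y_i-g_j\,du.\]
Then $\wt B=B$ on $[0,\tau]$, by \eqref{rankBM}. By L\'evy's theorem the $\wt B_j$ are independent Brownian motions.

For each $N>n$, the process $(\wt Y,B_{n+1},\dots,B_N)$ after time $s$ solves a martingale problem covered by (2). Therefore, given $\calF_s$, the process $\wt Y$ has the law of the finite system started at $(X_0(s),\dots,X_n(s))$, and it is independent of the increments after time $s$ of $(B_j)_{j>n}$. The increments of $\wt B_0,\dots,\wt B_n$ are functionals of $\wt Y$. It follows that the conditional law of the ranks of $\wt Y(t)$, given $\calF_s$ and $\wt B|_{[0,t]}$, is $\nu(X(s),\wt B)$. Here $\nu$ is the conditional law, in the finite system, of the ranks at time $t$ given the positions at time $s$ and the increments on $[s,t]$ of the Brownian motions \eqref{rankBM}.

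Let $\wt X$ be the unique solution driven by $\wt B$. Since the solution map is non-anticipating, $\wt X=X$ on $[0,\tau]$. On $\Gamma$ we have $\tau=t$, and off $\Gamma$ we have $X_n(\tau)=X_{n+1}(\tau)$. Hence a.s.
\[\Gamma=\{\wt X_n<\wt X_{n+1}\text{ on }[s,t]\}.\]
So $\Gamma$ is determined by $\wt B|_{[0,t]}$ as well as by $B|_{[0,t]}$. On $\Gamma$ these two paths agree, and the ranks of $\wt Y(t)$ are given by $\Pi$. This proves the lemma with $B|_{[0,t]}$ in place of $B$. The increments of $B$ after time $t$ are independent of $\calF_t$, so they may be added to the conditioning.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-named}]
Fix positive integers $d$, $T$, and $k$. Let $t_l=l2^{-k}$ and $R_l=(r_0(t_l),\dots,r_d(t_l))$. Let $n_l$ be the least $n\ge\max_{i\le d}r_i(t_l)$ such that $X_n<X_{n+1}$ on $[t_l,t_{l+1}]$. If there is no such $n$, kill the sequence $(R_l)$ after step $l$.

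The variable $n_l$ is a fixed function of $R_l$ and $B$. On $\{n_l=n\}$, Lemma \ref{L-perm} gives the conditional law of $R_{l+1}$, given $\calF_{t_l}\vee\sigma(B)$, as a fixed function of $R_l$ and $B$. Since $R_0$ is deterministic, induction shows that the joint law of $B$ and the killed sequence is the same for all weak solutions.

By (1), the ranks $r_0,\dots,r_d$ are bounded on $[0,T]$ by a finite random number $n^*$, and at each time some gap with index at least $n^*$ is positive. By continuity and compactness, almost surely no killing occurs before time $T$ once $k$ is large. Since $Y_i(t)=X_{r_i(t)}(t)$, letting $k\to\infty$ shows that the finite-dimensional distributions of $(Y_0,\dots,Y_d)$ at dyadic times in $[0,T]$ are the same for all weak solutions. The paths are continuous and $d,T$ are arbitrary, so the law of $Y$ is determined.
\end{proof}

\end{document}
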